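\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[margin=2cm,footskip=1cm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\F{\mathcal{F}}
\newcommand{\1}{{\mathbf 1}}

\title{Intensity estimation for spatial birth-death-move processes:\\ a short proof of consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
In a spatial birth-death-move process, individuals move continuously, and they appear and disappear at rates that depend on the whole configuration. Lavancier and Le Gu\'evel proved that kernel estimators of these rates are consistent, with an explicit deviation bound. Their proof combines martingale calculus with geometric ergodicity, obtained by coupling two copies of the process. We give a short proof, under the same hypotheses, that needs none of these tools. One identity at the return time to the empty configuration provides the stationary distribution, along with the means of the numerator and of the denominator of the estimator up to a bounded error. Expanding a square turns this information into a second moment bound, and Chebyshev's inequality concludes. Every step, including the Markov property, is derived from the construction of the process. For discrete-time observations, the same argument allows a coarser sampling grid than the original result.
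\end{abstract}

\section{Introduction}

The rate at which a birth-death process leaves a state is classically estimated by a number of occurrences divided by a time of exposure \citep{wolff1965,reynolds1973}. For the spatial birth-death processes of \cite{preston}, a given configuration is typically never visited, so both quantities have to be smoothed. \cite{LL} did this for the larger class of birth-death-move processes, which they introduced and in which the individuals follow a continuous Markov motion between the jumps. Their main result (Proposition~1 there) bounds the probability that the kernel estimator deviates from the true intensity by the sum of a variance term and a squared bias term. Their Proposition~3 extends it to discrete-time observations. The purpose of this article is to prove these two results in a simpler way.

The original proof starts with the Markov property and then follows two lines. The first one identifies the stochastic intensity of the jumps through small-time expansions, in order to treat part of the error as a martingale. The second one bounds the variance of occupation times by means of uniform geometric ergodicity. Following \cite{lotwick1981} and \cite{moller1989}, ergodicity is obtained by running two independent copies until they are simultaneously empty. As the motion need not be strong Markov, restarting the copies at that time takes several lemmas, which involve discretised stopping times and backward martingales. Later, \cite{LLM} established ergodicity for unbounded populations through another coupling, under a Feller assumption, and \cite{BL} developed parametric inference. We are not aware of another proof of the non-parametric result.

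Our observation is that both lines can be replaced by a statement about first moments. The numerator and the denominator of the estimator are non-decreasing additive functionals of the process. Suppose that such a functional has bounded jumps, and that its mean at time $t$ is $\lambda t+O(1)$, uniformly in $t$ and in the starting point. Then its mean square distance to $\lambda T$ at time $T$ is $O(\lambda T+1)$, which is exactly the order we need. The estimate of the mean does not require two copies to meet. It is enough that a single copy becomes empty in bounded expected time. This happens at one of its own jump times, where the process restarts by definition.

The ingredients are classical, and our contribution is to combine them in this way. Building a stationary distribution from a regeneration cycle is standard \citep[Chapter~10]{thorisson2000}. It is invoked by \cite{LL} for existence, and the empty configuration plays the same role for branching diffusions with immigration, see for instance \cite{HHB}. Comparing time averages after a random time shift is the idea of shift-coupling \citep{AT,RR}. Our expansion of the square is the one behind Kac's moment formula \citep{FP}, and \cite{LL} use it too, for occupation times and together with geometric ergodicity. For Feller processes, \cite{RV} also control additive functionals through the dependence of their mean on the starting point, by martingale methods. Lastly, our proof of the Markov property follows the usual argument for piecewise-deterministic processes \citep{davis1984}, and \eqref{comp} below is a case of the compensation formula for point processes \citep{bremaud}. None of these works is used as an input to the proofs.

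We recall the model in Section~\ref{sec:model} and state there the three properties that we need. Section~\ref{sec:estimation} presents the estimators and the two consistency results. These are deduced from the three properties in Section~\ref{sec:proofs main}, and the properties themselves are proved in Section~\ref{sec:proofs basic}. We do not reprove the geometric ergodicity of \cite{LL}, since we have no use for it, nor their complementary study of a truncated estimator.

\section{Spatial birth-death-move processes}\label{sec:model}

\subsection{Construction and notation}

The setting is that of \cite{LL}. The state space $E$ is a disjoint union of Polish spaces $E_n$, $n\geq 0$, where $E_n$ holds the configurations of $n$ individuals and $E_0=\{\varnothing\}$. The birth and death intensities $\beta,\delta:E\to\R_+$ are continuous, $\delta(\varnothing)=0$, and $\alpha=\beta+\delta$ satisfies $0<\alpha_*\leq\alpha\leq\alpha^*<\infty$. Two probability kernels $K_\beta$ and $K_\delta$ send $E_n$ to $E_{n+1}$ and to $E_{n-1}$, respectively. The motion $(Y_t)_{t\geq0}$ is a time-homogeneous Markov process with continuous paths, which stays in the space $E_n$ where it starts. It is not assumed to be Feller or strong Markov.

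The process $(X_t)_{t\geq 0}$ is a succession of \emph{stages}. A stage from $y\in E$ is generated in three steps.
\begin{enumerate}
\item Draw a motion $Y$ with $Y_0=y$.
\item Given $Y$, draw a duration $\tau$ according to
\begin{equation}\label{wait}
\P(\tau>t\mid Y)=S_t:=\exp\Big(-\int_0^t\alpha(Y_u)\,du\Big),
\end{equation}
that is, with density $\alpha(Y_t)S_t$.
\item Given $(Y,\tau)$, choose a birth with probability $\beta(Y_\tau)/\alpha(Y_\tau)$ and a death otherwise. Draw a new configuration from $K_\beta(Y_\tau,\cdot)$ or $K_\delta(Y_\tau,\cdot)$ accordingly.
\end{enumerate}
The process follows $Y$ for a time $\tau$, jumps to the new configuration, and begins a fresh stage from there. Let $T_0=0$ and let $T_1<T_2<\cdots$ be the jump times. We write $\P_y$ and $\E_y$ when $X_0=y$, and $\P$ and $\E$ for an arbitrary initial distribution. By construction, for every $j$,
\begin{equation}\label{restart}
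\text{given the trajectory on $[0,T_j]$, the process $(X_{T_j+t})_{t\geq0}$ has law $\P_{X_{T_j}}$.}
\end{equation}

We denote by $N_t^\beta$, $N_t^\delta$ and $N_t^\alpha=N_t$ the numbers of births, of deaths and of all jumps in $(0,t]$. By \eqref{wait}, $\Lambda_j=\int_{T_{j-1}}^{T_j}\alpha(X_s)\,ds$ is a standard exponential variable independent of the trajectory on $[0,T_{j-1}]$, and
\begin{equation}\label{sandwich}
\Lambda_j/\alpha^*\leq T_j-T_{j-1}\leq\Lambda_j/\alpha_*.
\end{equation}
In particular $(N_t)$ is bounded above by a Poisson process of rate $\alpha^*$, and $T_j\to\infty$ almost surely.

The standing hypothesis of \cite{LL} is the following.
\begin{enumerate}[label={\bf(H\arabic*)},ref=H\arabic*,leftmargin=12mm]
\item\label{H1} For some $n^*$, the function $\beta$ vanishes on $E_n$ for all $n\geq n^*$. Moreover $\inf_{E_n}\delta>0$ for each $n\geq1$.
\end{enumerate}
As they do, we then take $E=\bigcup_{n=0}^{n^*}E_n$, so that $\delta_*:=\inf_{y\neq\varnothing}\delta(y)>0$. Note that $n^*\geq1$, because $\beta(\varnothing)\geq\alpha_*$.

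Throughout, $\gamma$ stands for any of $\beta$, $\delta$ and $\alpha$, all functions are measurable, $\mu(g)=\int g\,d\mu$, and $\int_s^t$ is an integral over $(s,t]$.

\subsection{Three basic properties}

The first property is a direct consequence of the form \eqref{wait} of the waiting times. Let $\F_s=\sigma(X_u,\,u\leq s)$.

\begin{prop}\label{prop:markov}
(i) For every $s\geq0$, given $\F_s$, the process $(X_{s+t})_{t\geq0}$ has law $\P_{X_s}$.

(ii) For every $g:E\to\R_+$, $y\in E$ and $t\geq0$,
\begin{equation}\label{comp}
\E_y\int_0^t g(X_{s^-})\,dN^\gamma_s=\E_y\int_0^t (g\gamma)(X_s)\,ds.
\end{equation}
\end{prop}

The second one says that the starting point affects a mean occupation time by a bounded amount only. We set
\[\rho=\frac{n^*+1}{\alpha_*}\Big(\frac{\alpha^*}{\delta_*}\Big)^{n^*},\]
which will be an upper bound for the expected time needed to reach $\varnothing$.

\begin{prop}\label{prop:mean}
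Under \eqref{H1}, the process has exactly one stationary distribution $\mu_\infty$. For every bounded $g:E\to\R_+$, $y\in E$ and $t\geq0$,
\begin{equation}\label{mean}
\Big|\E_y\int_0^t g(X_s)\,ds-t\mu_\infty(g)\Big|\leq2\rho\|g\|_\infty.
\end{equation}
\end{prop}

The third one passes from first to second moments, for occupation times and for sums over the jumps at once.

\begin{prop}\label{prop:square}
Assume \eqref{H1}, let $g:E\to[0,1]$, and let either
\[A_t=\int_0^t g(X_s)\,ds,\quad\lambda=\mu_\infty(g),\qquad\text{or}\qquad A_t=\int_0^t g(X_{s^-})\,dN^\gamma_s,\quad\lambda=\mu_\infty(g\gamma).\]
Then, with $b=2\rho\max(1,\alpha^*)$, for every initial distribution and every $T\geq0$,
\[\E\big[(A_T-\lambda T)^2\big]\leq(2b+1)(2\lambda T+b).\]
\end{prop}

The factor $\lambda$ on the right-hand side matters, because $g$ will be a kernel whose stationary mean may tend to zero.

\section{Estimation of the intensity functions}\label{sec:estimation}

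\subsection{Continuous time observations}

Suppose that the whole trajectory on $[0,T]$ is available. Let $k_T:E\times E\to[0,k^*]$ measure the similarity of two configurations, where $0<k^*<\infty$ does not depend on $T$. The estimator of $\gamma(x)$ proposed by \cite{LL} is
\begin{equation}\label{est}
\hat\gamma(x)=\frac{\int_0^T k_T(x,X_{s^-})\,dN^\gamma_s}{\int_0^T k_T(x,X_s)\,ds}.
\end{equation}
Its value when the denominator vanishes plays no role below. Its accuracy is described by
\[v_T(x)=\int_E k_T(x,z)\,\mu_\infty(dz)\qquad\text{and}\qquad w_T(x)=\frac1{v_T(x)}\int_E(\gamma(z)-\gamma(x))\,k_T(x,z)\,\mu_\infty(dz),\]
where it is understood that $v_T(x)>0$. The hypotheses for consistency are the following.
\begin{enumerate}[label={\bf(H\arabic*)},ref=H\arabic*,leftmargin=12mm]
\setcounter{enumi}{1}
\item\label{H2} $Tv_T(x)\to\infty$ as $T\to\infty$.
\item\label{H3} $w_T(x)\to0$ as $T\to\infty$.
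\end{enumerate}

From now on, $c$ denotes a constant that depends only on $n^*$, $\alpha_*$, $\alpha^*$, $\delta_*$ and $k^*$, and that may change from line to line. The next statement is the main result of \cite{LL}, with the dependence on $\epsilon$ written out.

\begin{prop}\label{main}
Under \eqref{H1}, for every initial distribution, $x\in E$, $T>0$ and $\epsilon>0$,
\[\P(|\hat\gamma(x)-\gamma(x)|>\epsilon)\leq\frac{c}{(\epsilon\wedge1)^2}\left(\frac1{Tv_T(x)}+w_T^2(x)\right).\]
If \eqref{H2} and \eqref{H3} also hold, then $\hat\gamma(x)\to\gamma(x)$ in probability as $T\to\infty$.
\end{prop}

\subsection{Discrete time observations}

Suppose now that the process is only seen at times $0=t_0<\dots<t_m=T$. Put $\Delta t_j=t_j-t_{j-1}$, $\Delta_m=\max_j\Delta t_j$, $\Delta N^\gamma_j=N^\gamma_{t_j}-N^\gamma_{t_{j-1}}$ and $\Delta N_j=\Delta N_j^\alpha$. Since jumps may go unnoticed, $\Delta N^\gamma_j$ is replaced by a count $D_j\geq0$, and the estimator becomes
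\begin{equation}\label{est discrete}
\hat\gamma_{(d)}(x)=\frac{\sum_{j=1}^m D_j\,k_T(x,X_{t_{j-1}})}{\sum_{j=1}^m\Delta t_j\,k_T(x,X_{t_{j-1}})}.
\end{equation}
Three more hypotheses concern the counts, the grid and the motion.
\begin{enumerate}[label={\bf(H\arabic*)},ref=H\arabic*,leftmargin=12mm]
\setcounter{enumi}{3}
\item\label{H4} For every $j$, $D_j\leq\Delta N_j$, and $D_j=\Delta N_j^\gamma$ whenever $\Delta N_j\leq1$.
\item\label{H5} $\Delta_m/v_T(x)\to0$ as $T\to\infty$.
\item\label{H6} For some $a>0$ and $\ell_T(x)\geq0$,
\begin{equation}\label{holder}
\E_y|k_T(x,Y_s)-k_T(x,y)|\leq\ell_T(x)\,s^a\qquad\text{for all $y\in E$ and $0\leq s<\Delta_m$,}
\end{equation}
and $\Delta_m^a\ell_T(x)/v_T(x)\to0$ as $T\to\infty$.
\end{enumerate}
Each of them is implied by its counterpart in \cite{LL}. In particular, the two limits are required there with $v_T^2(x)$ in the denominator, which is more restrictive since $v_T(x)\leq k^*$. We also dispense with their condition that $m\Delta_m/T$ be bounded.

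\begin{prop}\label{main discrete}
Under \eqref{H1}, \eqref{H4} and \eqref{holder}, for every initial distribution and every $\epsilon>0$,
\[\P(|\hat\gamma_{(d)}(x)-\gamma(x)|>\epsilon)\leq\frac{c}{(\epsilon\wedge1)^2}\left(\frac1{Tv_T(x)}+w_T^2(x)+\frac{\Delta_m+\Delta_m^a\ell_T(x)}{v_T(x)}\right).\]
Hence $\hat\gamma_{(d)}(x)\to\gamma(x)$ in probability under \eqref{H1}--\eqref{H6}.
\end{prop}

In the arXiv version of \cite{LL}, the conclusion is written as $\hat\gamma_{(d)}(x)-\gamma(x)=O_p(r_T)$, where $r_T$ is the sum in parentheses with $v_T^2(x)$ in its last denominator. What their proof bounds by a multiple of $r_T$ is the probability of an error larger than a fixed $\epsilon$, and this is the statement that Proposition~\ref{main discrete} recovers and sharpens. The following example shows that the notation cannot be given its usual meaning.

\bigskip

\noindent{\it Example}: Take $n^*=1$, $E_1$ a single point, $\gamma=\alpha\equiv1$, $k_T\equiv1$, $D_j=\Delta N_j$, and a regular grid with $\Delta_m\leq1/T$. Then $v_T(x)=1$ and $w_T(x)=\ell_T(x)=0$, so $r_T\leq2/T$. But $\hat\alpha_{(d)}(x)=N_T/T$, where $(N_t)$ is a unit rate Poisson process, so the error is of order $T^{-1/2}$.

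\section{Proofs of Propositions~\ref{main} and~\ref{main discrete}}\label{sec:proofs main}

\subsection{Proof of Proposition~\ref{main}}

We may take $\epsilon\leq1$. We may also take $k^*=1$, since dividing $k_T$ by $k^*$ changes neither the estimators nor $w_T(x)$. Write
\[k=k_T(x,\cdot),\qquad L=Tv_T(x),\qquad\bar\gamma=\gamma(x)+w_T(x)=\frac{\mu_\infty(k\gamma)}{\mu_\infty(k)}\in[0,\alpha^*].\]
We assume that $L\geq1$ and $|w_T(x)|\leq\epsilon/2$, as otherwise the bound is trivial for $c\geq4$. Let $\eta=\epsilon/(4+4\alpha^*)$. For any real numbers $A$ and $B$,
\begin{equation}\label{ratio}
|A-\bar\gamma L|\leq\eta L\ \text{ and }\ |B-L|\leq\eta L\quad\Longrightarrow\quad|A/B-\gamma(x)|\leq\epsilon.
\end{equation}
Indeed, we then have $B\geq L/2$ and $|A-\bar\gamma B|\leq(1+\alpha^*)\eta L=\epsilon L/4$, whence $|A/B-\bar\gamma|\leq\epsilon/2$.

Now let $A$ and $B$ be the numerator and the denominator of \eqref{est}. Proposition~\ref{prop:square} with $g=k$ gives
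\begin{equation}\label{AB}
\E\big[(A-\bar\gamma L)^2\big]+\E\big[(B-L)^2\big]\leq cL.
\end{equation}
By Chebyshev's inequality, the premise of \eqref{ratio} fails with probability at most $c/(\eta^2L)$. \qed

\subsection{Proof of Proposition~\ref{main discrete}}

We keep the above reductions and notation, and call $A_{(d)}$ and $B_{(d)}$ the numerator and the denominator of \eqref{est discrete}. Put $g_y=|k-k(y)|\leq1$. By \eqref{H4}, $|D_j-\Delta N_j^\gamma|\leq\Delta N_j(\Delta N_j-1)$, so that
\begin{equation}\label{grid}
|A_{(d)}-A|+|B_{(d)}-B|\leq\sum_{j=1}^m\left(\Delta N_j(\Delta N_j-1)+\int_{t_{j-1}}^{t_j}g_{X_{t_{j-1}}}(X_{s^-})\,(dN_s^\gamma+ds)\right).
\end{equation}
Let $\kappa=\Delta_m^a\ell_T(x)+\alpha^*\Delta_m$. Since $X_s=Y_s$ for $s<T_1$ and $\P_y(T_1\leq s)\leq\alpha^*s$, inequality \eqref{holder} gives $\E_y\,g_y(X_s)\leq\kappa$ for $s<\Delta_m$. For $t\leq\Delta_m$, the Poisson bound on $N_t$ and \eqref{comp} therefore yield
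\[\E_y[N_t(N_t-1)]\leq(\alpha^*t)^2\leq\alpha^*\kappa t,\qquad\E_y\int_0^t g_y(X_{s^-})\,(dN_s^\gamma+ds)\leq(\alpha^*+1)\kappa t.\]
By the Markov property at each $t_{j-1}$, the right-hand side of \eqref{grid} has mean at most $(2\alpha^*+1)\kappa T$. Together with \eqref{AB}, this shows that $|A_{(d)}-A|$, $|B_{(d)}-B|$, $|A-\bar\gamma L|$ and $|B-L|$ are all at most $\eta L/2$, outside an event of probability at most
\[\frac{c}{\eta^2L}+\frac{c\,\kappa T}{\eta L}.\]
As $T/L=1/v_T(x)$, it remains to apply \eqref{ratio} to $A_{(d)}$ and $B_{(d)}$. \qed

\section{Proofs of the basic properties}\label{sec:proofs basic}

\subsection{Proof of Proposition~\ref{prop:markov}}

Let $Y$ and $\tau=T_1$ be the motion and the duration of the first stage.

(i) Let $U\geq0$ be a function of $(Y_u)_{u\leq s}$, let $\Phi\geq0$ be a function of a path and a time, and set $\varphi(z)=\E_z\Phi(Y,\tau)$. By \eqref{wait} and the Markov property of $Y$ at the fixed time $s$,
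\begin{align*}
\E_y\big[U\1_{\tau>s}\Phi(Y_{s+\cdot},\tau-s)\big]
&=\E_y\Big[US_s\int_0^\infty\Phi(Y_{s+\cdot},t)\,\alpha(Y_{s+t})\,e^{-\int_0^t\alpha(Y_{s+u})du}\,dt\Big]\\
&=\E_y[US_s\varphi(Y_s)]=\E_y[U\1_{\tau>s}\varphi(X_s)].
\end{align*}
So on $\{T_1>s\}$, given $\F_s$, the pair $(Y_{s+\cdot},\tau-s)$ is distributed as the motion and the duration of a stage from $X_s$. The jump and the later stages are generated from the end point $Y_\tau$ alone, which the shift leaves unchanged. This proves (i) on $\{T_1>s\}$. On $\{T_j\leq s<T_{j+1}\}$, condition on the trajectory on $[0,T_j]$, which fixes $T_j$. By \eqref{restart}, the case just treated applies to $(X_{T_j+t})_{t\geq0}$ at time $s-T_j$. These events belong to $\F_s$ and almost surely exactly one of them occurs, which proves (i).

(ii) By steps 2 and 3 of the construction, the first jump contributes to the left-hand side of \eqref{comp} the amount
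\[\E_y\int_0^t g(Y_s)\frac{\gamma(Y_s)}{\alpha(Y_s)}\,\alpha(Y_s)S_s\,ds=\E_y\int_0^t(g\gamma)(X_s)\1_{s<T_1}\,ds.\]
By \eqref{restart} and this formula with $(t-T_j)^+$ in place of $t$, the jump at $T_{j+1}$ contributes $\E_y\int_0^t(g\gamma)(X_s)\1_{T_j\leq s<T_{j+1}}\,ds$. Summing over $j\geq0$ gives \eqref{comp}. \qed

\subsection{Proof of Proposition~\ref{prop:mean}}

Let $J=\inf\{j\geq1:X_{T_j}=\varnothing\}$ and $R=T_J$. We first check that $\E_yR\leq\rho$ for all $y$. A stage from a non-empty configuration ends with a death with probability at least $p=\delta_*/\alpha^*$, and a stage from $\varnothing$ leads to $E_1$. By \eqref{restart}, each block of $n^*+1$ consecutive jumps thus contains a jump to $\varnothing$ with probability at least $p^{n^*}$, whatever happened before. Hence $\E_yJ\leq(n^*+1)p^{-n^*}$. Since $\Lambda_j$ is independent of $\{J\geq j\}$, \eqref{sandwich} gives
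\[\E_yR\leq\frac1{\alpha_*}\sum_{j\geq1}\E_y[\Lambda_j\1_{J\geq j}]=\frac{\E_yJ}{\alpha_*}\leq\rho.\]

Put $Q_tg(y)=\E_y\,g(X_t)$ and $G_t(y)=\E_y\int_0^tg(X_s)\,ds$. Cutting the interval $[0,R+t]$ either at $t$ or at $R$, we get
\[\int_0^tg(X_s)\,ds-\int_0^tg(X_{R+s})\,ds=\int_0^R\big(g(X_s)-g(X_{s+t})\big)\,ds.\]
We take expectations. On the left, $(X_{R+s})_{s\geq0}$ has law $\P_\varnothing$, by \eqref{restart} applied on each event $\{J=j\}$. On the right, $\{R>s\}\in\F_s$ and we use the Markov property at $s$. The result is
\begin{equation}\label{key}
G_t(y)-G_t(\varnothing)=\E_y\int_0^R(g-Q_tg)(X_s)\,ds.
\end{equation}

For $y=\varnothing$, identity \eqref{key} says that the probability measure defined by $\mu_\infty(g)=\E_\varnothing\int_0^Rg(X_s)\,ds\,/\,\E_\varnothing R$ is stationary. For general $y$, it gives $|G_t(y)-G_t(\varnothing)|\leq\rho\|g\|_\infty$, because $g$ and $Q_tg$ take their values in $[0,\|g\|_\infty]$. Integrating in $y$ against any stationary distribution $\mu$, we obtain $|t\mu(g)-G_t(\varnothing)|\leq\rho\|g\|_\infty$. Thus $\mu(g)=\lim_{t\to\infty}G_t(\varnothing)/t$, which proves uniqueness, and the last two inequalities add up to \eqref{mean}. \qed

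\subsection{Proof of Proposition~\ref{prop:square}}

Let $Z_t=A_t-\lambda t$. In both cases, \eqref{comp} and \eqref{mean} give $|\E_yZ_t|\leq b$ for all $y$ and $t$. Let $\sigma$ be a fixed time or one of the $T_j$. By Proposition~\ref{prop:markov}(i) or by \eqref{restart}, respectively,
\begin{equation}\label{future}
\big|\E[Z_T-Z_\sigma\mid\text{trajectory on }[0,\sigma]]\big|\leq b\qquad\text{on }\{\sigma\leq T\}.
\end{equation}
Splitting $Z_T^2=\int_0^T\!\int_0^TdZ_s\,dZ_u$ according to whether $s<u$, $s>u$ or $s=u$, we find
\[Z_T^2=2\int_0^T(Z_T-Z_s)\,dA_s-2\lambda\int_0^T(Z_T-Z_s)\,ds+\sum_{0<s\leq T}(A_s-A_{s^-})^2.\]
The last sum is at most $A_T$, since the jumps of $A$ lie in $[0,1]$. Each of the other two terms is either an integral in $ds$ or a sum over the $T_j$, with weights that are determined by the trajectory up to the current time. We may therefore apply \eqref{future} under the integral or the sum; Fubini's theorem is justified because $A_T\leq T+N_T$ is square integrable. Since $\E A_T\leq\lambda T+b$, we conclude that
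\[\E[Z_T^2]\leq2b\,\E A_T+2b\lambda T+\E A_T\leq(2b+1)(2\lambda T+b),\]
as claimed. \qed

\end{document}
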